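# Can a vanishing fraction of dissenters destabilize a flock?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a flock containing a fraction $p$ of motile, non-aligning "dissenters", using a kinetic theory that retains the repulsion between particles. In earlier work, a well-formed flock tolerated a small but finite $p$. We show that the threshold for linear instability of the uniform flock is exactly zero: the pure flock is stable at every wavelength, while the mixture is unstable for every $p>0$, at any density and noise. The cause is a resonance between the dissenter density and the sound modes of the flock. In a box of side $L$ the threshold falls as $1/L$, with an explicit prefactor. If the flock also drags the dissenters, it falls as $1/L^2$, so a fixed number of them destabilizes an arbitrarily large flock. Static obstacles retain a positive threshold. A weakly nonlinear expansion gives states in which dragged dissenters condense into a wall and reduce the order by an amount proportional to $(pL)^2$.

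## 1. Introduction

Self-propelled particles that copy their neighbors' headings can order over long distances [1,2]. Much recent work asks how this order responds to impurities. Quenched disorder weakens it [3], and a single large obstacle can reverse a flock [4].

Yllanes, Leoni and Marchetti [5] introduced motile impurities that influence their neighbors but do not align. Their simulations of repulsive disks gave a critical fraction $p_c\approx0.004$, insensitive to density and noise, and showed that static obstacles are much less effective. In their continuum theory, which omits repulsion, dissenters only add noise, so a sufficiently small $p$ is harmless. Experiments on vibrated rods found a crossover near $p=0.05$ [6]. Tang, Duan and Ma [7] found that dissenters produce bands in topological flocks. In their theory the dissenter density stays uniform, and the unstable window next to the ordering transition closes as $p\to0$. For two nonreciprocally aligning species, Myin and Mahault [8] found an instability caused by the coupling of the two densities. It typically requires finite nonreciprocity in their theory, and their simulations left open whether the threshold vanishes.

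Here we show that, once the flock can push the dissenters, there is no positive stability threshold, even deep in the ordered phase. The mechanism is an analog of the resonant drag instability of dust in a gas, found by Squire and Hopkins [9]. The special direction involved is known from the response of flocks to obstacles and quenched disorder [3,10]. Toner [11] studied a related resonance for a single slow bird.

Our exact results concern the linear stability of the uniform flock in mean-field kinetic theory. We do not prove that the global polarization vanishes, which is the event that defines $p_c$ in [5].

Section 2 defines the model and section 3 presents the instability. Section 4 compares dissenters with obstacles, and section 5 gives the threshold in a finite box. Section 6 extends the analysis, perturbatively, to general flocks and to finite amplitudes. The proofs are in the appendices.

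## 2. Model and kinetic equations

Aligners and dissenters have mean densities $\rho_0$ and $\sigma_0$ and self-propulsion speeds $v_0,v_D>0$. We write $\varepsilon=\sigma_0/\rho_0=p/(1-p)$. Each particle has a heading $\mathbf n=(\cos\theta,\sin\theta)$ and mobility $\mu>0$. All pairs repel through the spring potential of [5], $U(r)=U_0(1-r/2a)^2$ for $r<2a$.

Dissenters are active Brownian particles with rotational diffusivity $D_r$. Aligners follow the Vicsek rule with asynchronous updates [12]. At rate $1/\tau$, each draws a new heading from $M(\theta-\psi)$, where
$$M(\theta)=\frac{e^{\kappa\cos\theta}}{2\pi I_0(\kappa)}$$
and $\psi$ is the mean direction of all particles within a distance $R$. Appendix C treats continuous relaxation of the heading.

Let $f$ and $g$ be the distributions of aligners and dissenters, with densities $\rho,\sigma$ and polarization densities $\mathbf P,\mathbf P^D$. The mean-field equations, of the type used in [12–14], are
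$$\partial_tf+\nabla\cdot[(v_0\mathbf n+\mu\mathbf F)f]=\frac1\tau\,[\rho M(\theta-\psi)-f],\tag{1}$$
$$\partial_tg+\nabla\cdot[(v_D\mathbf n+\mu\mathbf F+\eta v_0\,W*\mathbf P)g]=D_r\partial_\theta^2g.\tag{2}$$
Here $\mathbf F=-\nabla U*(\rho+\sigma)$, $\psi=\arg W*(\mathbf P+\mathbf P^D)$, and $W$ is the normalized indicator of a disk of radius $R$.

The term with $\eta\ge0$ models the tendency of a crowd to carry along a particle in its way, a contact effect that the mean-field force misses. At first order in $f$, symmetry makes this drag proportional to $\mathbf P$. We treat both $\eta=0$ and $\eta>0$.

For every $p<1$ there is a uniform flock $f=\rho_0M(\theta)$, $g=\sigma_0/2\pi$, moving along $x$. Define
$$c_1=\frac{I_1(\kappa)}{I_0(\kappa)},\qquad c_2=\frac{I_2(\kappa)}{I_1(\kappa)},\qquad S^2=\frac{c_1}{\kappa},$$
$$v_1=v_0c_1,\qquad v_2=v_0c_2,\qquad v_\perp=v_0S.$$
Then $0<v_2<v_1$, and the order parameter is $V_0=(1-p)c_1$. The dissenters drift at speed $w=\eta\rho_0v_1$. We assume that they lag behind the flock, $0\le w<v_2$.

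We also need
$$m(q)=\mu\rho_0\hat U(q),\qquad m=m(0),\qquad D=\frac{v_D^2}{2D_r},\qquad \beta=\frac{v_D}{2D_r\tau S}.$$
The function $(1-r)_+^2$ is positive definite in the plane [15], so $m(q)\ge0$. Since $\nabla^2U$ is integrable, $q^2m(q)$ is bounded. Finally, $\hat W=2J_1(qR)/qR$ satisfies $|\hat W|<1$ for $q\neq0$, and $q\hat W$ is bounded.

## 3. Effect of the dissenters

Consider perturbations proportional to $e^{zt+i\mathbf q\cdot\mathbf x}$, with $\mathbf q=q(\cos\varphi,\sin\varphi)$. By symmetry we may take $0\le\varphi\le\pi/2$. The pure flock has two sound modes, whose speeds $c_+>c_-$ are the eigenvalues of
$$T(\varphi)=\begin{pmatrix}v_1\cos\varphi&v_\perp\sin\varphi\\ v_\perp\sin\varphi&v_2\cos\varphi\end{pmatrix}.\tag{3}$$
A modulation of the dissenter density moves with phase speed $w\cos\varphi$. The detuning $\Delta(\varphi)=c_--w\cos\varphi$ has exactly one zero, which is simple, at the Mach angle
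$$\tan^2\varphi_M=\frac{(v_1-w)(v_2-w)}{v_\perp^2}.\tag{4}$$
The corresponding unit eigenvector is $(\alpha_0,-\alpha_1)$, with
$$\alpha_0=\sqrt{\frac{v_2-w}{v_1+v_2-2w}},\qquad \alpha_1=\sqrt{\frac{v_1-w}{v_1+v_2-2w}}.$$

The two species form a feedback loop. A density gradient polarizes the dissenters, $\mathbf P^D\simeq-(v_D/2D_r)\nabla\sigma$. The aligners copy this polarization and turn, which excites a sound wave. The wave then moves the dissenters, by repulsion or by drag. The strengths of these two loops are
$$G=\beta m\,\alpha_0\alpha_1\sin\varphi_M,\qquad \Gamma=\frac{\beta w^2}{v_1}\,\alpha_0\alpha_1\sin\varphi_M\cos\varphi_M.\tag{5}$$
At a generic angle the wave leaves the modulation behind, and the feedback is a correction of order $p$. At $\varphi_M$ the two travel together and the feedback accumulates.

Appendices A and B establish the following for all parameter values allowed in section 2.

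**(i)** For $p=0$ and every $\mathbf q\ne0$, the whole spectrum lies in $\mathrm{Re}\,z<0$.

**(ii)** For every $0<p<1$ there are growing modes. Without drag, at $\varphi=\varphi_M$,
$$z\simeq e^{-i\pi/4}\sqrt{\varepsilon G}\;q^{3/2}\qquad(q\to0).\tag{6}$$
With drag, $\mathrm{Re}\,z$ is positive and linear in $q$ as $q\to0$, along a direction that tends to $\varphi_M$ as $p\to0$. For small $p$,
$$\mathrm{Re}\,z\simeq\sqrt{\varepsilon\Gamma}\;q.\tag{7}$$

Both rates exceed the damping, which is of order $q^2$, at long enough wavelengths. In an infinite system the stability threshold is therefore zero.

## 4. Static obstacles

Now replace the dissenters by immobile particles without headings, at uniform mean density. Their density cannot respond to the flock, so the loop is broken. The linearized operator is that of the pure flock, and (i) gives stability for every $p$.

Obstacles may also scatter the aligners. Suppose that they randomize headings at a rate $\nu\propto\sigma_0$. Appendix B shows that the flock remains stable at all wavelengths for $\nu<\nu_*$, where $\nu_*>0$ is independent of $L$. The ratio of the obstacle and dissenter thresholds therefore diverges with system size.

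The loop is also broken if the dissenters move but cannot be pushed, $\mu=\eta=0$. The linear problem is then triangular, and the estimate of Appendix B makes both diagonal blocks stable for every $p$. The theories of [5,7] have this triangular structure, which explains why the resonance does not appear in them.

## 5. Finite-size scaling

In a periodic box, $\mathbf q\in(2\pi/L)\mathbb Z^2$ and the flock can point in any direction. At fixed $\rho_0$, let $p_*(L)$ be the infimum of the fractions for which some uniform flock has a growing mode.

Set $k=1$ and $\Lambda=-iG$ without drag, and $k=2$ and $\Lambda=\Gamma$ with drag. Introduce the scaled variables
$$z=-iwq_x+q^2\zeta,\qquad \delta=\Delta(\varphi)/q,\qquad Y=\varepsilon/q^k.$$
Appendix A shows that, as $q\to0$ with $Y$ bounded, the modes with $\mathrm{Re}\,z\ge0$ are governed by
$$(\zeta+K+i\delta)(\zeta+D)=Y\Lambda.\tag{8}$$
The damping coefficient of the resonant sound mode is
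$$K=\tau\Big\langle\big[v_0\cos(\theta-\varphi_M)-w\cos\varphi_M\big]^2\Big(\alpha_0-\frac{\alpha_1\sin\theta}{S}\Big)^2\Big\rangle+m\alpha_0^2+\frac{R^2\alpha_1^2}{8\tau},\tag{9}$$
where $\langle\cdot\rangle$ is the average with weight $M$.

Suppose that $\mathrm{Re}\,\zeta\ge0$. Write the two factors in (8) as $a_1+ia_2$ and $b_1+ib_2$, so that $a_1\ge K$ and $b_1\ge D$.

Without drag their product is imaginary, so $a_2b_2=a_1b_1$. Hence
$$YG=|a_1b_2+a_2b_1|\ge2a_1b_1\ge2KD.$$
Conversely, for $\delta=D-K$ the substitution $\zeta=-iD+(1-i)x$ turns (8) into $(x+K)(x+D)=YG/2$. This has a positive root whenever $YG>2KD$. The critical value is thus $Y_c=2KD/G$.

With drag, taking the modulus of (8) gives $Y\Gamma\ge KD$. For $\delta=0$ there is a positive root whenever $Y\Gamma>KD$, so $Y_c=KD/\Gamma$.

The longest wavelength becomes unstable first, and Appendices A and B exclude any earlier instability. This gives our third result.

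**(iii)** As $L\to\infty$, without drag,
$$p_*(L)\,L\;\longrightarrow\;\frac{4\pi KD}{G}=4\pi v_D\tau\,\frac{\sqrt{1+\kappa c_2}}{\kappa}\,\frac{K}{m\alpha_0^2}.\tag{10}$$
With drag, the critical *number* of dissenters has a finite limit,
$$p_*(L)\,\rho_0L^2\;\longrightarrow\;N_*=\frac{4\pi^2\rho_0KD}{\Gamma}.\tag{11}$$

Both limits are independent of $D_r$, because $D/\beta=v_D\tau S$. More persistent dissenters turn the flock more strongly, but they also spread faster. For stiff repulsion, $m\gg\tau v_0^2,\,R^2/\tau$, the last factor in (10) tends to one and the density drops out as well. These features resemble the insensitivity to noise and density reported in [5]. We do not compare numbers, since those simulations have too few neighbors per particle for mean-field theory to be quantitative.

At threshold the heading of the flock must be tuned to the resonance. No tuning is needed at a slightly larger, still vanishing, fraction. For $2Y_c\le Y\le3Y_c$ there is an interval of $\delta$ in which (8) has a growing root. The corresponding wavevectors contain a disk of radius proportional to $q^2\propto\varepsilon^{2/k}$. A square lattice of spacing $2\pi/L$, however oriented, meets every disk of radius $\sqrt2\pi/L$. For small $p$, every heading is therefore unstable once $p>CL^{-k/2}$, with $C$ independent of $L$.

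## 6. Continuum model

The calculations in this section are leading-order expansions. Results (i)–(iii) do not depend on them.

### 6.1. General flocks

Consider any Toner–Tu flock with a dilute second species. Let the aligner current have magnitude $j(\rho,\sigma)$, and let the dissenters drift along it at speed $w(\rho)$. Omitting the damping, the linearized equations are
$$\begin{aligned}
&\partial_t\delta\rho+v_1\partial_x\delta\rho+v_\sigma\partial_x\delta\sigma+j\,\partial_y\psi=0,\\
&\partial_t\psi+v_2\partial_x\psi+A\,\partial_y\delta\rho+B\,\partial_y\delta\sigma=0,\\
&\partial_t\delta\sigma+w\,\partial_x\delta\sigma+\sigma_0(w'\partial_x\delta\rho+w\,\partial_y\psi)=\sigma_0D_1\nabla^2\delta\rho.
\end{aligned}\tag{12}$$
Here $v_1=\partial_\rho j$, $v_\sigma=\partial_\sigma j$, primes denote $\partial_\rho$, and $D_1$ describes steric repulsion. We assume $Aj>0$ and $w<v_1,v_2$.

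The resonance lies at $Aj\,q_y^2=(v_1-w)(v_2-w)q_x^2$. There, for $\tilde z=z+iwq_x$ small compared with the sound frequencies, the first two equations give
$$\delta\rho=\frac{iHq_x}{\tilde z}\,\delta\sigma,\qquad jq_y\psi=-(v_1-w)q_x\delta\rho,$$
where
$$H=\frac{(v_2-w)\,[(v_1-w)B/A-v_\sigma]}{v_1+v_2-2w}.$$
The third equation then yields
$$\tilde z^2=\sigma_0H\left\{\Big[\frac{w^2}{j}+j\Big(\frac wj\Big)'\Big]q_x^2-iD_1q^2q_x\right\}.\tag{13}$$
With $j=\rho_0v_1$, $B/A=\beta/v_\perp$, $v_\sigma=0$ and $D_1=m/\rho_0$, this reproduces (6) and (7).

Without drift, any $HD_1\neq0$ gives an instability, whatever its sign. The continuum equations of [5] have $w=v_\sigma=0$ and $B>0$. They therefore become unstable at every dissenter density as soon as the steric term $D_1$ is added.

With drift, the flock is unstable if $H>0$ and $w/j$ does not decrease with density. A reaction of the drag on the aligners, $v_\sigma<0$, only increases $H$. A density-independent drift, on the other hand, makes the square bracket negative and removes the instability at this order.

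### 6.2. Loss of order beyond threshold

We return to (1) and (2) with $w>0$, and apply the reductive perturbation method [16]. The fields depend on the coordinate $\xi$ along the Mach direction, in the frame of the drift. We take $\psi=O(L^{-1})$, $\sigma/\rho_0=O(L^{-2})$ and times of order $L^2$. The dissenter density may vary by its own size.

Two nonlinearities survive at leading order. The sound speed becomes $c_-(\varphi_M-\psi)$, and the wave advects the full dissenter density. Projecting on the resonant mode gives
$$\partial_t\psi+\lambda_0\psi\,\partial_\xi\psi=K\partial_\xi^2\psi-\lambda_1\partial_\xi\sigma,\qquad
\partial_t\sigma=D\partial_\xi^2\sigma+\lambda_2\partial_\xi(\sigma\psi).\tag{14}$$
The coefficients are all positive:
$$\lambda_0=-\frac{dc_-}{d\varphi}\Big|_{\varphi_M},\qquad
\lambda_1=\frac{\beta\alpha_1^2\sin\varphi_M}{\kappa S\rho_0},\qquad
\lambda_2=\frac{\kappa S\alpha_0w^2\cos\varphi_M}{\alpha_1v_1}.$$
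They satisfy $\rho_0\lambda_1\lambda_2=\Gamma$. Similar equations describe sedimenting crystals and active interfaces [17,18].

Stationary solutions with no dissenter flux obey $\psi=-(D/\lambda_2)\partial_\xi\ln\sigma$ and
$$\partial_\xi^2\ln\sigma+\vartheta\,(\partial_\xi\ln\sigma)^2+\frac{4\pi^2}{N_*}\,\sigma=\text{const},\qquad \vartheta=\frac{\lambda_0D}{2\lambda_2K}.$$
In the variable $\sigma^\vartheta$ this is a conservative oscillator. Along its closed orbits, with period $L$ and mean density $\sigma_0$, the number $N_D=\sigma_0L^2$ varies continuously from $N_*$ at the center to infinity at the separatrix. The symmetry $\sigma(\xi)\to\lambda^2\sigma(\lambda\xi)$ adjusts the period without changing $N_D$. A modulated solution therefore exists for every $N_D>N_*$.

For $N_D\gg N_*$ the profile approaches the separatrix,
$$\sigma=\frac{\sigma_0L}{2\ell}\,\mathrm{sech}^2\frac\xi\ell,\qquad \psi=\psi_\infty\tanh\frac\xi\ell,$$
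with
$$\ell=\frac{(1+2\vartheta)N_*}{\pi^2N_D}\,L,\qquad \psi_\infty=\frac{\lambda_1\sigma_0L}{2K(1+2\vartheta)}.$$
Nearly all the dissenters sit in one wall. The flock is deflected by $\pm\psi_\infty$ on its two sides, and a viscous shock closes the period. The order parameter is reduced by
$$1-\frac{V}{V_0}\simeq\frac{\psi_\infty^2}{2}\propto(pL)^2.\tag{15}$$

The expansion requires $\psi_\infty\ll1$, so it fails at $p\sim1/L$. We have not determined the stability of these states, or followed the drift of the mean heading over times much longer than $L^2/K$.

## 7. Discussion

In kinetic theory, a uniform flock cannot tolerate any fixed fraction of dissenters once it is large enough. The threshold is given by (10) or, with drag, by the fixed number (11). Dissenters therefore do more than add noise. Their density is a conserved field that resonates with the sound of the flock, a feedback that static obstacles lack.

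These predictions can be tested in simulations with many neighbors per particle. The first modulations should appear at the oblique angle (4), at a fraction that decreases with $L$ and becomes independent of $D_r$.

Two questions remain open. The first is how fluctuations, which renormalize sound damping in two dimensions [2], alter the exponents in (10) and (11). The second is whether the instability eventually destroys the global polarization or saturates in a patterned flock.

## Appendix A. Long wavelengths

### A.1. Linearized equations

Write $f=\rho_0M(1+h)$ and $g=\sigma_0(1+u)/2\pi$. We use $L^2$ norms with weight $M$ for $h$ and uniform weight for $u$, and denote the uniform average by $\langle\cdot\rangle_0$.

The functions $e_0=1$ and $e_1=\sin\theta/S$ are orthonormal. Let $\Pi_0,\Pi_1$ project on them, and set
$$Q=1-\Pi_0-\Pi_1,\qquad r=\langle h\rangle,\qquad b=\langle e_1h\rangle,\qquad s=\langle u\rangle_0.$$
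The local direction changes by $\delta\psi=\hat W(Sb+\varepsilon\langle u\sin\theta\rangle_0)/c_1$, and $M$ changes by $\kappa M\sin\theta\,\delta\psi$. Using $\kappa S^2=c_1$, we find
$$(z+iv_0\mathbf q\cdot\mathbf n+\mathcal B)h=-\varepsilon m(q)q^2s+\frac{\varepsilon\hat W}{\tau S}\langle u\sin\theta\rangle_0\,e_1,\tag{A1}$$
$$(z+iwq_x+iv_D\mathbf q\cdot\mathbf n-D_r\partial_\theta^2)u=-m(q)q^2(r+\varepsilon s)-\frac{iw\hat W}{c_1}\,\mathbf q\cdot\langle\mathbf nh\rangle,\tag{A2}$$
where
$$\mathcal B=\tau^{-1}Q+\tau^{-1}(1-\hat W)\Pi_1+m(q)q^2\Pi_0.$$

Up to finite-rank terms, the $h$ block is a multiplication operator with spectrum on $\mathrm{Re}\,z=-1/\tau$, and the $u$ block has compact resolvent. The spectrum in $\mathrm{Re}\,z\ge0$ therefore consists of eigenvalues. At $\mathbf q=0$ the problem is triangular, with eigenvalues $0$, $-1/\tau$ and $-D_rl^2$ for integer $l$, so uniform perturbations never grow.

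### A.2. Dispersion relation

Let $q$ be small, $\varepsilon$ bounded and $\mathrm{Re}\,z\ge0$. The components $Qh$ and $u-s$ are damped at rates at least $1/\tau$ and $D_r$, so they can be eliminated exactly. What remains is a $3\times3$ system of the form $z+O(q)$, which forces $z=O(q)$.

With $X=(r,b)^{\mathsf T}$ and $n_q=\cos(\theta-\varphi)$, the eliminated components are
$$Qh=-i\tau v_0q\,Qn_q(r+be_1)+O(q^2)|X|,\qquad u-s=-\frac{iv_Dq}{D_r}\,n_qs+O(q^2)|s|.$$
Integration by parts gives $\langle e_1^2\cos\theta\rangle=c_2$, so the matrix of $v_0n_q$ in the basis $e_0,e_1$ is $T$. The reduced system is
$$\mathcal AX=-\varepsilon s\,[\,i\beta q_y(0,1)^{\mathsf T}+O(q^2)],\qquad d_D\,s=-\mathbf l\,X,\tag{A3}$$
with
$$\mathcal A=z+iqT+q^2\mathcal K+O(q^3),\qquad d_D=z+iwq_x+(D+\varepsilon m)q^2+O(q^3),$$
$$\mathcal K_{ij}=\tau v_0^2\langle(Qn_qe_i)(Qn_qe_j)\rangle+m\,\delta_{i0}\delta_{j0}+\frac{R^2}{8\tau}\,\delta_{i1}\delta_{j1}.$$
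The row vector $\mathbf l$ equals $m(q)q^2(1,0)$ if $w=0$, and $i(w/v_1)q\,(1,0)T+O(q^2)$ if $w>0$. All remainders are holomorphic in $z$ and uniform in $\varphi$. The matrix $\mathcal K$ is positive definite.

In the orthonormal eigenbasis of $T$, the off-diagonal entries of $\mathcal A$ are $O(q^2)$. Its diagonal entries are
$$d_\pm=z+iqc_\pm+K_\pm q^2+O(q^3),$$
with $K_\pm>0$ and $K_-(\varphi_M)=K$ as in (9). Both obey $|d_\pm|\ge K_\pm q^2/2$. Since $c_+-c_-$ is bounded away from zero, at least one of them is of order $q$. It follows that
$$\det\mathcal A=d_+d_-[1+O(q)]\ne0,\tag{A4}$$
and that the off-diagonal entries of $\mathcal A^{-1}$ are $O(1/q)$. Eliminating $X$ shows that $z$ is an eigenvalue exactly when
$$d_D=\varepsilon q^{4-k}\left[\frac{\Lambda_++O(q)}{d_+}+\frac{\Lambda_-+O(q)}{d_-}+O(q^{-1})\right].\tag{A5}$$
If $(t_0,t_1)$ is the unit eigenvector for $c_\pm$, then
$$\Lambda_\pm=\begin{cases}i\beta m\,t_0t_1\sin\varphi,&w=0,\\ -\beta(w/v_1)\,c_\pm t_0t_1\sin\varphi,&w>0.\end{cases}$$
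In both cases $\Lambda_-(\varphi_M)=\Lambda$.

### A.3. Instability for every $p$

For $w=0$, fix $\varepsilon>0$ and set $\varphi=\varphi_M$ and $z=q^{3/2}Z$. On compact subsets of $\mathrm{Re}\,Z>0$, equation (A5) becomes
$$Z=-i\varepsilon G/Z+O(q^{1/2}).$$
By Hurwitz's theorem it has a root tending to $e^{-i\pi/4}\sqrt{\varepsilon G}$. This proves (6).

For $w>0$, set $z=-icq_x$, $t=\tan^2\varphi$ and $E=\varepsilon\beta v_\perp w/v_1>0$. As $q\to0$, the determinant condition for (A3) tends to
$$(c-v_1)(c-v_2)(c-w)=t\,[v_\perp^2(c-w)+Ec].$$
Choose $t=(v_1-w)(v_2-w)/(v_\perp^2+E)$. In terms of $\tilde c=c-w$, the cubic is then
$$\tilde c^{\,2}(\tilde c-v_1-v_2+2w)=tEw>0.$$
The left side is nonpositive for $\tilde c\le v_1+v_2-2w$ and strictly increasing beyond that point. There is thus one simple real root and a complex pair. Hurwitz's theorem gives an eigenvalue with $\mathrm{Re}\,z\simeq q_x\,\mathrm{Im}\,c>0$. For small $\varepsilon$ the pair satisfies $\tilde c^{\,2}\simeq-tEw/(v_1+v_2-2w)$, which gives (7).

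### A.4. The threshold

Let $Y=\varepsilon/q^k$ be bounded, and let $z$ be an eigenvalue with $\mathrm{Re}\,z\ge0$. The right side of (A5) is $O(q^2)$, so $\zeta$ is bounded. Since $c_+-w\cos\varphi$ is bounded away from zero, $d_+$ is of order $q$. Dividing (A5) by $q^2$ gives
$$\zeta+D=\frac{Y\Lambda_-(\varphi)}{\zeta+K_-(\varphi)+i\delta}+O(q).$$
The left side has modulus at least $D$, so $\delta$ is bounded and $\varphi-\varphi_M=O(q)$. Equation (8) therefore holds up to $O(q)$. Conversely, by Hurwitz's theorem, each root of (8) with $\mathrm{Re}\,\zeta>0$ yields a growing mode at small $q$.

Fix $0<\gamma<1$. If $\varepsilon=(1+\gamma)Y_c(2\pi/L)^k$, orient the flock so that a shortest wavevector has the optimal $\delta$ of section 5. This mode grows for large $L$.

If instead $\varepsilon\le(1-\gamma)Y_c(2\pi/L)^k$, every nonzero wavevector has $Y\le(1-\gamma)Y_c$, and (8) has no root with $\mathrm{Re}\,\zeta\ge0$. The variables $\zeta,\delta,Y$ range over a compact set. Hence there is a $q_0>0$, independent of $L$, below which no mode grows. Appendix B excludes $q\ge q_0$ for large $L$. Letting $\gamma\to0$ proves (iii).

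## Appendix B. Finite wavelengths and obstacles

We use an elementary estimate of hypocoercive type [19]. Fix $q_0>0$, and let $q\ge q_0$ and $\mathrm{Re}\,z\ge0$. Consider
$$(z+ivq\,n_q+\mathcal C)y=F,$$
where $(v,\mathcal C)$ is either $(v_0,\mathcal B)$ or $(v_D,-D_r\partial_\theta^2)$, with the corresponding average. The drift $w$ only shifts $\mathrm{Im}\,z$. Below, $C$ denotes constants independent of $\mathbf q$ and $z$.

Write $y=y_0+y_\perp$ with $y_0=\langle y\rangle$. In both cases $\mathcal C$ is self-adjoint, $\mathcal C1$ is a bounded nonnegative constant, $\|\mathcal Cn_q\|\le C$, and $\|y_\perp\|^2\le C\langle\bar y\,\mathcal Cy\rangle$. The real part of the scalar product with $y$ gives
$$\|y_\perp\|^2\le C\|y\|\,\|F\|.$$

It remains to bound $y_0$. If $|z|>2vq$, averaging the equation gives
$$vq|y_0|\le vq\|y_\perp\|+\|F\|.$$
If $|z|\le2vq$, take the scalar product with $n_q-\langle n_q\rangle$. The only term containing $y_0$ is $ivq\,\mathrm{Var}(n_q)\,y_0$, and the variance is bounded below. Hence
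$$q|y_0|\le C\,[(1+q)\|y_\perp\|+\|F\|].$$
In either case $\|y\|\le C(\|y_\perp\|+\|F\|)$. Combining this with the bound on $y_\perp$ yields
$$\|y\|\le C\|F\|.\tag{B1}$$

Since $q_0$ is arbitrary, (B1) proves (i). For the mixture, the couplings in (A1) and (A2) are bounded uniformly in $q$. An eigenvector with $q\ge q_0$ and $\mathrm{Re}\,z\ge0$ thus obeys
$$\|h\|\le C\varepsilon\|u\|,\qquad \|u\|\le C(\|h\|+\varepsilon\|u\|).$$
It must vanish when $\varepsilon$ is small enough, as required in A.4.

For scattering obstacles, add $\nu(\rho/2\pi-f)$ to (1). The uniform flock becomes $\rho_0(M+\nu\tau/2\pi)/(1+\nu\tau)$. The linearized operator changes by $O(\nu)$ in norm, uniformly in $\mathbf q$.

Number conservation and rotational symmetry preserve its two zero modes at $\mathbf q=0$. The reduced matrix $\mathcal A$ therefore keeps its form, with real matrices $T$ and $\mathcal K$ changed by $O(\nu)$. For small $\nu$ the sound speeds remain real and distinct, and $K_\pm$ remain positive. Equation (A4) then gives stability for $q<q_0$, with $q_0$ independent of $\nu$. For $q\ge q_0$, the bound (B1) absorbs the perturbation. This proves that $\nu_*>0$.

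## Appendix C. Continuous alignment

Result (ii) also holds when headings relax continuously towards $\psi$ [13], a smooth version of the rule in Appendix A of [5]. Replace the right side of (1) by
$$D_A\,\partial_\theta[\partial_\theta f+\kappa\sin(\theta-\psi)f],\qquad D_A=\frac1{\kappa\tau}.$$
With $\mathcal Lh=M^{-1}\partial_\theta(M\partial_\theta h)$, its linearization is
$$D_A\,\mathcal L\big[h-\hat W\,(b+\varepsilon\langle u\sin\theta\rangle_0/S)\,e_1\big].$$

At $\mathbf q=0$, the operator $\mathcal L(1-\Pi_1)$ has compact resolvent and kernel spanned by $e_0,e_1$. Its left null vectors are $1$ and the odd solution $\chi$ of $\mathcal L\chi=-e_1$, the generalized collision invariant of [13]:
$$\kappa S\,\chi(\theta)=\int_0^\theta\Big(1-\frac{e^{-\kappa\cos t}}{I_0(\kappa)}\Big)dt.$$
Because $\langle\chi e_1\rangle=\langle(\partial_\theta\chi)^2\rangle>0$, the zero eigenvalue is semisimple. Projecting with $1$ and $\chi$ reproduces (A3) for $z$ near zero, with a different $\mathcal K$ and with
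$$c_2\to\frac{\langle\chi e_1\cos\theta\rangle}{\langle\chi e_1\rangle},\qquad \beta\to\frac{v_DD_A}{2D_rS\langle\chi e_1\rangle}>0.$$

To see that the new $c_2$ is positive, pair $\theta\in(0,\pi/2)$ with $\pi-\theta$. We have
$$\kappa S\big[\chi(\theta)e^{\kappa\cos\theta}-\chi(\pi-\theta)e^{-\kappa\cos\theta}\big]
=2\theta\cosh(\kappa\cos\theta)-\frac{2\theta}{I_0(\kappa)}\int_0^1\cosh[\kappa(\cos\theta x-\cos\theta)]\,dx.$$
Since $0\le\cos\theta x-\cos\theta\le\cos(\pi x/2)$, the integral is at most $I_0(\kappa)$. The expression is therefore positive, and so is $c_2$.

The arguments of A.3 work at $\mathrm{Re}\,z\gg q^2$ and do not require $\mathcal K$ to be positive. They give instability for every $0<p<1$ whenever $0\le w<\min(v_1,v_2)$. We claim (i) and (iii) only for the update rule (1).
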